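\documentclass{amsart}
\usepackage{amssymb, mathtools, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\k}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\title{A Tits alternative for the homology of the based loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rational homology of the based loop space of a simply connected finite complex is either Noetherian or contains a free associative algebra on two generators.
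In the second case we also prove that the homotopy Lie algebra satisfies no polynomial identity, and that its completion contains a free Lie algebra on two generators.
These are the associative and the completed forms of the Avramov--F\'elix conjecture.
Both hold for every infinite dimensional graded Lie algebra of finite depth, and hence for every Noetherian local ring that is not a complete intersection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a simply connected space $X$, the homology of the based loop space $\Omega X$ is computed, as an algebra, by Adams' cobar construction on the chains of $X$ \cite{Ada56}.
Baues' coproduct \cite{Bau98}, which Medina-Mardones and Rivera extended to a monoidal $E_\infty$-coalgebra structure \cite{MR}, makes this homology a cocommutative Hopf algebra over any field.
Over the rationals it is the enveloping algebra of the \textit{homotopy Lie algebra} $L_X = \pi_*(\Omega X) \ot \Q$ \cite{MM65}.
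The cobar construction is itself a free algebra, and we ask whether some of this freeness must persist in homology.

Suppose that $X$ is a finite complex or, more generally, that it has finite type and finite Lusternik--Schnirelmann category.
There are then two possibilities \cite{FHT82, FHT01}.
If $L_X$ is finite dimensional, $X$ is called \textit{elliptic}. In this case $L_X$ is nilpotent and $H_*(\Omega X; \Q)$ is Noetherian.
Otherwise $X$ is called \textit{hyperbolic}, and $L_X$ grows exponentially.
Avramov and F\'elix conjectured an explanation for this growth, modeled on the Tits alternative for linear groups: in the hyperbolic case $L_X$ should contain a free graded Lie algebra on two generators.
See \cite[\S 39]{FHT01}, and \cite{Avr82} for local rings.
The conjecture has two direct consequences, one associative and one Lie theoretic.
To our knowledge both have remained open, and in this paper we prove them.

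Our first contribution is the alternative for the Pontryagin algebra.

\begin{theorem*}
Let $X$ be a simply connected space of finite type and finite category.
If $X$ is hyperbolic, then $H_*(\Omega X; \Q)$ contains a free associative algebra on two homogeneous generators.
\end{theorem*}

Our second contribution is the conjecture itself, with the direct sum of the homotopy groups replaced by their product.

\begin{theorem*}
Let $X$ be a simply connected space of finite type and finite category.
If $X$ is hyperbolic, then the even part of $L_X$ satisfies no polynomial identity, and a generic pair of elements of
\[
\prod_{n \geq 1} \pi_{2n}(\Omega X) \ot \Q
\]
generates a free Lie algebra.
Moreover, no nontrivial group law holds in $\Omega X$ up to homotopy.
\end{theorem*}

Here ``generic'' is meant in the sense of Baire.
The only property of $L_X$ that we use is its \textit{finite depth}, meaning that $\Ext_{UL_X}(\Q, UL_X) \neq 0$, and our arguments work over any field.
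They therefore apply to mod~$p$ loop space homology at large primes, and to commutative algebra in all characteristics.

\begin{theorem*}
Let $R$ be a commutative Noetherian local ring with residue field $\k$.
If $R$ is not a complete intersection, then $\Ext_R(\k, \k)$ contains a free associative algebra on two homogeneous generators, and the completed homotopy Lie algebra of $R$ contains a free Lie algebra on two generators.
\end{theorem*}

Our starting point is that the depth of $L$ can be tested on the finite dimensional quotients $L/L_{\geq N}$, where modules have characteristic varieties.
An element of $U(L_{\geq n})$ of degree less than $n'$ involves only variables whose degrees lie between $n$ and $n'$.
A module that is annihilated by such elements in $d+1$ disjoint ranges of even variables has codimension greater than $d$, and so it cannot witness depth $d$.
We produce these elements in two ways.
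If there is no free associative subalgebra, they are denominators in an Ore localization.
If there is an identity, we find them by counting multilinear operations.

We do not settle the original conjecture, which asks for free generators that are both primitive and homogeneous.
Those of our first theorem are homogeneous, and those of the second are primitive.

\subsection*{Related work}

The Avramov--F\'elix conjecture is known for several classes of local rings \cite{Avr82}, for Lie algebras of depth one \cite{BJ89}, and for spaces with suitable Lie models \cite{Bub08}.
It also holds whenever a wedge of two spheres is a retract of $X$ after looping; see \cite[\S 2.1]{Boy} for examples.
In the hyperbolic case in general, it was known that $UL_X$ grows exponentially \cite{FHT82} and is not Noetherian \cite{BH86}, and that $L_X$ is neither solvable nor Engel \cite{FHJLT88}, \cite[\S 36]{FHT01}.
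Growth alone does not force the existence of free subalgebras, as Golod's nil algebras show.

The passage from acyclicity over a ring of fractions to a statement about nilpotent quotients is inspired by work of Kielak \cite{Kie20} and of Fisher and Klinge \cite{FK} on groups.
Our second theorem parallels Zelmanov's theorem on free subgroups of Golod--Shafarevich pro-$p$ groups \cite{Zel00}, which is also proven by excluding identities.
The estimate in Lemma~\ref{l:entire} is due to Grishkov and Razmyslov \cite{Gri88, Raz94}, and we adapt it to odd variables following Bahturin and Zaicev \cite{BZ98}.

\section{Conventions and preliminaries}

\subsection{Graded Lie algebras}

We fix a field $\k$.
A \textit{graded Lie algebra} $L = \bigoplus_{i \geq 1} L_i$ is always assumed to be finite dimensional in each degree.
We use the definition of \cite[\S 10.1]{Avr98}, which is valid in all characteristics.
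It includes a squaring operation on odd elements, which agrees with the square in the enveloping algebra $UL$, and subalgebras and ideals are closed under this operation.
We write $L_\ev$ and $L_\odd$ for the even and odd parts of $L$, and $L_{\geq n}$ for the ideal $\bigoplus_{i \geq n} L_i$.

By the Poincar\'e--Birkhoff--Witt theorem, the filtration of $UL$ by word length satisfies
\[
\gr UL \cong \Sym(L_\ev) \ot \Lambda(L_\odd).
\]
In particular, $U(L_\ev)$ is a domain, and $UL$ is free as a left and as a right module over $UE$ for every subalgebra $E$.
The image in $\gr UL$ of a nonzero element $s$ is its \textit{symbol} $\sigma(s)$.

The Hilbert series of a graded vector space $M$ is denoted by $M(t)$.
For power series, $\preceq$ denotes coefficientwise inequality.

\subsection{Depth}

Let $A = UL$.
Modules are graded right modules unless stated otherwise.
The graded dual $A^\vee$ is a left module, with $(a\phi)(b) = \phi(ba)$, and the graded dual of $\Tor^A_d(M, A^\vee)$ is $\Ext_A^d(M, A)$.
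We say that $L$ has \textit{finite depth} if $\Ext_A(\k, A) \neq 0$ or, equivalently, if
\[
\Tor_d^A(\k, A^\vee) \neq 0 \quad \text{for some } d.
\]
If $E$ is a subalgebra, then $A$ has a basis over $UE$ that is finite in each degree. Hence
\begin{equation}\label{e:restriction}
A^\vee \text{ is a direct sum of shifted copies of } (UE)^\vee \text{ as a left $UE$-module}.
\end{equation}

The following facts belong to the standard theory of depth \cite{FHJLT88}, \cite[\S 36]{FHT01}.
We prove them in the form we need.

\begin{lemma}\label{l:depth}
Let $L$ have finite depth.
\begin{enumerate}
\item Every ideal of $L$ has finite depth.
\item There is a finitely generated subalgebra $E_0$ such that every subalgebra containing $E_0$ has finite depth.
\item Some finite set of homogeneous elements has a finite dimensional centralizer.
\item There are odd elements $x_1, \dots, x_m$ whose common centralizer in $L_\odd$ is finite dimensional.
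\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an ideal $I$, apply \eqref{e:restriction} and the Hochschild--Serre spectral sequence
\[
\Tor_a^{U(L/I)}\big(\k, \Tor_b^{UI}(\k, A^\vee)\big) \Rightarrow \Tor^A_{a+b}(\k, A^\vee).
\]

(2) A nonzero class in $\Tor^A(\k, A^\vee)$ is represented by a cycle of the bar complex.
This cycle involves finitely many elements of $A$, which lie in $UE_0$ for some finitely generated $E_0$.
It defines a nonzero class in $\Tor^{UE}(\k, A^\vee)$ for each $E \supseteq E_0$, and \eqref{e:restriction} applies.

(3) Suppose not.
Choose nonzero homogeneous elements $z_1, z_2, \dots$ of strictly increasing degrees, each commuting with $E_0$ and with the previous ones.
Whenever the element just chosen is odd with nonzero square, replace it by its square.
Their span $Z$ is an abelian ideal of $E_0 + Z$, so it has finite depth by (1) and (2).
On the other hand, if $Z_n$ is the span of $z_1, \dots, z_n$, then $\Tor^{UZ}(\k, (UZ)^\vee)$ is the colimit of the groups $\Tor^{UZ_n}(\k, (UZ_n)^\vee)$.
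By the K\"unneth formula, the $n$th transition map is multiplication by the class of the augmentation in $\k \ot_C C^\vee$, where $C = U(\k z_{n+1})$.
This class is zero, since the augmentation lies in $z_{n+1} C^\vee$.
The colimit therefore vanishes, a contradiction.

(4) The subalgebra generated by $L_\odd$ is an ideal, so (3) applies to it.
The resulting finite set lies in a subalgebra generated by finitely many odd elements, and we take these.
\end{proof}

\subsection{Homotopy Lie algebras}\label{ss:examples}

We will apply our results in the following three situations.

\begin{enumerate}
\item If $X$ is simply connected and of finite type, then $H_*(\Omega X; \Q) = UL_X$ \cite{MM65}.
If $X$ also has finite category, then $L_X$ has finite depth \cite{FHJLT88}.

\item If $p$ is odd and $X$ is an $r$-connected finite complex of dimension at most $rp$, with $r \geq 1$, then $H_*(\Omega X; \F_p)$ is the enveloping algebra of a graded Lie algebra \cite{Hal92}.
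This Lie algebra has finite depth \cite{FHLT89}.

\item If $R$ is a commutative Noetherian local ring with residue field $\k$, then $\Ext_R(\k, \k) = U\pi^*(R)$, where $\pi^*(R)$ is the homotopy Lie algebra of $R$ \cite[\S 10.2]{Avr98}.
It has finite depth \cite{FHJLT88}, and it is finite dimensional if and only if $R$ is a complete intersection \cite{Gul71}.
\end{enumerate}

\section{Nilpotent quotients}

In this section we set up the criterion for infinite depth on which both of our arguments rest.

\subsection{Symbols}

Let $\bar L$ be a finite dimensional graded Lie algebra and let $\bar A = U\bar L$.
Then $\gr \bar A$ is Noetherian.
We use two standard facts about a finitely generated module $H$ with a good filtration \cite[Ch.~2]{Bjo79}.
\begin{itemize}
\item[(F1)] The induced filtration on a submodule is good. If $\gr \bar A$ is commutative, the radical of the annihilator of $\gr H$ does not depend on the good filtration.
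\item[(F2)] If $\Ext^j_{\gr \bar A}(\gr H, \gr \bar A) = 0$, then $\Ext^j_{\bar A}(H, \bar A) = 0$.
\end{itemize}
The second follows by lifting a resolution of $\gr H$ by finitely generated free modules to a filtered resolution of $H$, and it does not require commutativity.

For a subspace $W \subseteq \bar L_\ev$, let $T(W)$ be the set of nonzero elements of $\bar A$ whose symbol lies in $\Sym(W)$.
It is closed under multiplication.
We say that a module is \textit{$T(W)$-torsion} if each of its elements is annihilated by some element of $T(W)$.
The next lemma is the usual basis of algebraic microlocalization.

\begin{lemma}\label{l:microlocal}
If $\bar L$ is concentrated in even degrees, then $T(W)$ is a right Ore set in $\bar A$.
\end{lemma}

\begin{proof}
Let $s \in T(W)$ and $a \in \bar A$, and put $J = \{b \mid ab \in s\bar A\}$.
The module $\gr(\bar A / s\bar A) = \gr \bar A / (\sigma(s))$ is annihilated by $\sigma(s)$.
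Since $\bar A / J$ embeds in $\bar A / s\bar A$, (F1) shows that some power $\sigma(s)^k$ lies in $\gr J$.
This power is the symbol of an element $s' \in J$.
Thus $s' \in T(W)$ and $as' \in s\bar A$.
\end{proof}

\begin{lemma}\label{l:codimension}
Let $W_0, \dots, W_d$ be subspaces of $\bar L_\ev$ whose sum is direct.
If a module $H$ is $T(W_i)$-torsion for every $i$, then $\Tor_j^{\bar A}(H, \bar A^\vee) = 0$ for all $j \leq d$.
\end{lemma}

\begin{proof}
The hypothesis passes to subquotients, and the conclusion is preserved by extensions and filtered colimits.
We may therefore assume that $H = \bar A / J$ is cyclic and nonzero.
Choose $s_i \in J \cap T(W_i)$.
The symbols $\sigma(s_0), \dots, \sigma(s_d)$ are forms of positive degree in disjoint sets of even variables.
They are thus a central regular sequence in $\gr \bar A$, and they annihilate $\gr H = \gr \bar A / \gr J$.
By Rees' lemma, $\Ext^j_{\gr \bar A}(\gr H, \gr \bar A) = 0$ for $j \leq d$.
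Now apply (F2) and duality.
\end{proof}

\subsection{Ranges of degrees}

Let $L$ be any graded Lie algebra.
From now on we write
\[
A = UL, \qquad \g = L_\ev, \qquad B = U\g, \qquad B_{(n)} = U(\g_{\geq n}),
\]
and $\bar A_N = U(L / L_{\geq N})$.
The module $A^\vee$ is the increasing union of its submodules $\bar A_N^\vee$.

Let $\g_{[n, n')}$ be the part of $\g$ in degrees $n \leq i < n'$.
A homogeneous element of $B_{(n)}$ of degree less than $n'$ is a combination of ordered monomials in a basis of $\g_{[n,n')}$.
Consequently,
\begin{equation}\label{e:range}
\text{if } 0 \neq s \in B_{(n)} \text{ and } |s| < n' \leq N, \text{ then } s \text{ maps into } T(\g_{[n,n')}) \subset \bar A_N.
\end{equation}

Finally, for a complex $C$ of free $\bar A_N$-modules in non-negative degrees we have the natural spectral sequence
\begin{equation}\label{e:ss}
E^2_{a,b} = \Tor_a^{\bar A_N}\big(H_b(C), \bar A_N^\vee\big) \Rightarrow H_{a+b}\big(C \ot_{\bar A_N} \bar A_N^\vee\big).
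\end{equation}

\section{Free associative subalgebras}

In this section we prove the following statement.

\begin{theorem}\label{t:associative}
If $L$ is an infinite dimensional graded Lie algebra of finite depth, then $U(L_\ev)$ contains a free associative algebra on two homogeneous generators.
\end{theorem}

We first treat modules over the even part, and then account for the odd part by a growth estimate.

\subsection{Ore localization}

Let $S_n$ be the set of nonzero homogeneous elements of $B_{(n)}$.
The first step in the next proof is Jategaonkar's argument \cite{Jat69}.

\begin{lemma}\label{l:ore}
If $B$ contains no free algebra on two homogeneous generators, then $S_n$ is a right Ore set in $B$ for every $n$.
\end{lemma}

\begin{proof}
Let $a, b \in S_n$ have positive degree.
Choose a nonzero noncommutative polynomial $f(x,y)$ of least degree with $f(a,b) = 0$.
It has no constant term, so $f = x f_1 + y f_2$ and $a f_1(a,b) = -b f_2(a,b)$.
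This element is nonzero, by the minimality of $f$ and because $B$ is a domain.
Taking a homogeneous component, we see that any two elements of $S_n$ have a common right multiple in $S_n$, with cofactors in $S_n$.

Let $B'$ be the set of $a \in B$ such that for each $s \in S_n$ there is an $s' \in S_n$ with $as' \in sB$.
It is closed under products, and it is closed under sums because common multiples exist.
It contains $S_n$, and hence $B_{(n)}$.
For $x \in \g$ and $s \in S_n$ we have $[x,s] \in B_{(n)}$, so $[x,s]s' \in sB$ for some $s' \in S_n$.
Then $xss' = sxs' + [x,s]s' \in sB$.
Thus $\g \subseteq B'$, and $B' = B$.
\end{proof}

\subsection{A vanishing theorem}

\begin{proposition}\label{p:vanishing}
Suppose that $B$ contains no free algebra on two homogeneous generators.
Let $M$ be a $B$-module such that, for every $n$, each homogeneous element of $M$ is annihilated by an element of $S_n$.
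Then $\Tor_*^B(M, B^\vee) = 0$.
\end{proposition}

\begin{proof}
Fix $d \geq 0$ and write $\bar B_N = U(\g / \g_{\geq N})$.
Let $P \to M$ be a free resolution with a chosen homogeneous basis.
Call a subcomplex \textit{finite} if it is generated by finitely many basis elements.
Every finite subset of $P$ lies in a finite subcomplex.

\smallskip
\noindent\textit{Claim.}
Each finite subcomplex $P'$ is contained in a finite subcomplex $P''$ with the following property.
For all large $N$, the image $H$ of
\[
H_*(P' \ot_B \bar B_N) \to H_*(P'' \ot_B \bar B_N)
\]
satisfies $\Tor_j^{\bar B_N}(H, \bar B_N^\vee) = 0$ for all $j \leq d$.
\smallskip

To prove the claim, we construct integers $1 = n_0 < n_1 < \dots < n_{d+1}$ and finite subcomplexes $Q_0, \dots, Q_d$ containing $P'$.
Suppose that $n_i$ has been chosen, and put $S = S_{n_i}$.
By Lemma~\ref{l:ore}, the ring of fractions $B[S^{-1}]$ exists and localization is exact.
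Since $M[S^{-1}] = 0$, the complex $P[S^{-1}]$ is acyclic.
It is free and bounded below, so it is contractible.
Restricting a contraction to $P'$ gives a finite subcomplex $Q_i \supseteq P'$ and a null-homotopy of the inclusion $P'[S^{-1}] \to Q_i[S^{-1}]$.

This null-homotopy is a finite matrix over $B[S^{-1}]$ satisfying finitely many equations.
The ring $B[S^{-1}]$ is the filtered colimit, over the finite subsets $S' \subset S$, of the rings obtained from $B$ by universally inverting $S'$.
Hence there is a finite $S' \subset S$ such that $P' \to Q_i$ becomes null-homotopic after base change along any ring map that inverts $S'$.
Choose $n_{i+1} > n_i$ larger than the degrees of all elements of $S'$.

Now let $N \geq n_{d+1}$, and put $T_i = T(\g_{[n_i, n_{i+1})}) \subset \bar B_N$.
By Lemma~\ref{l:microlocal} we may form $\bar B_N[T_i^{-1}]$, and by \eqref{e:range} the map $B \to \bar B_N[T_i^{-1}]$ inverts the set $S'$ chosen at step $i$.
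Since localization at $T_i$ is exact, the image of
\[
H_*(P' \ot_B \bar B_N) \to H_*(Q_i \ot_B \bar B_N)
\]
is $T_i$-torsion.
Take $P'' = Q_0 + \dots + Q_d$.
Then $H$ is a quotient of each of these images, so it is $T_i$-torsion for every $i$.
The claim follows from Lemma~\ref{l:codimension}.

Consider now a class $z \in \Tor_d^B(M, B^\vee)$.
It comes from $H_d(P^0 \ot_B \bar B_N^\vee)$ for some finite subcomplex $P^0$ and all large $N$.
Apply the claim $d+1$ times to obtain $P^0 \subseteq P^1 \subseteq \dots \subseteq P^{d+1}$, and fix an $N$ that is large enough for every step.
Compare the spectral sequences \eqref{e:ss} of the complexes $P^k \ot_B \bar B_N$.
Each inclusion $P^k \to P^{k+1}$ induces zero on $E^2_{a,b}$ for $a \leq d$, because the induced map factors through $\Tor_a$ of the image in homology.
It therefore strictly lowers the filtration of $H_d(P^k \ot_B \bar B_N^\vee)$.
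This filtration has at most $d+1$ nonzero quotients, so the composite of the $d+1$ inclusions is zero on $H_d$.
Hence $z = 0$.
\end{proof}

If $L$ is concentrated in even degrees, Theorem~\ref{t:associative} follows by taking $M = \k$.

\subsection{The size of the odd part}

\begin{lemma}\label{l:fg}
An infinite dimensional graded Lie algebra of finite depth has an infinite dimensional, finitely generated subalgebra of finite depth.
\end{lemma}

\begin{proof}
Let $E_0$ be as in Lemma~\ref{l:depth}(2), and let $F$ be a finite set as in Lemma~\ref{l:depth}(3).
Choose a nonzero homogeneous element $x$ whose degree exceeds all degrees occurring in the centralizer of $F$.
The subalgebra generated by $E_0$, $F$ and $x$ has finite depth.
If it were finite dimensional, a nonzero element of top degree would centralize $F$ and have degree at least $|x|$, which is impossible.
\end{proof}

The first half of the next proof is an argument of Anick \cite{Ani82}.

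\begin{lemma}\label{l:growth}
Let $L$ be infinite dimensional, finitely generated and of finite depth, and let $\rho \in (0,1]$ be the radius of convergence of $L(t)$.
As $t$ increases to $\rho$, we have $\g(t) \to \infty$ and $L_\odd(t) = O(\g(t))$.
\end{lemma}

\begin{proof}
Suppose that $L(\rho) < \infty$.
Then $\rho < 1$, and the Poincar\'e--Birkhoff--Witt theorem gives
\[
A(\rho) \leq \prod_i (1 - \rho^i)^{-\dim L_i} \leq \exp\big(L(\rho)/(1-\rho)\big) < \infty.
\]
If $A$ is generated in degrees at most $D$, then $A_{\geq n} = A_{[n, n+D)} \cdot A$ for every $n$.
Choose $n$ with $A_{[n,n+D)}(\rho) < 1$, and then $t > \rho$ with $c = A_{[n,n+D)}(t) < 1$.
For every $m$ we have
\[
A_{\leq m}(t) \leq A_{<n}(t) + c\, A_{\leq m}(t).
\]
Thus $L(t) \leq A(t) < \infty$, contradicting the definition of $\rho$.
Hence $L(t) \to \infty$ as $t$ increases to $\rho$.

By Lemma~\ref{l:depth}(4), there are odd elements $x_1, \dots, x_m$ for which the map $L_\odd \to \g^m$ given by $v \mapsto ([v, x_i])_i$ has finite dimensional kernel.
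So $L_\odd(t)$ is at most a polynomial plus $\sum_i t^{-|x_i|} \g(t)$.
Both assertions follow.
\end{proof}

\subsection{Small modules}

Let $L$ and $\rho$ be as in Lemma~\ref{l:growth}.
Call a non-negatively graded $B$-module \textit{small} if each of its finitely generated submodules has Hilbert series $O(\g(t)^j)$ as $t$ increases to $\rho$, for some $j$ depending on the submodule.
The trivial module is small, and submodules of small modules are small.

\begin{lemma}\label{l:small}
Let $M$ be a small $B$-module.
\begin{enumerate}
\item For every $n$, each homogeneous element of $M$ is annihilated by an element of $S_n$.
\item The module $M \ot_B A$ is small as a $B$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, some cyclic submodule contains a shifted copy of $B_{(n)}$.
But $B_{(n)}(t) \geq \exp(\g_{\geq n}(t))$, which grows faster than every power of $\g(t)$ because $\g(t) \to \infty$.

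(2) Put $V = L_\odd$ and $F_k = \sum_{i \leq k} B V^i \subseteq A$.
Since $[V, \g] \subseteq V$, each $F_k$ is a $B$-bimodule, and their union is $A$.
A finitely generated $B$-submodule of $M \ot_B A$ lies in the image of $M' \ot_B F_k$, for some $k$ and some finitely generated $M' \subseteq M$.
As a graded vector space, this image is a quotient of $\bigoplus_{i \leq k} M' \ot V^{\ot i}$.
The result now follows from $V(t) = O(\g(t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:associative}]
By Lemma~\ref{l:fg}, we may assume that $L$ is finitely generated.
Suppose that $B$ contains no free algebra on two homogeneous generators.
Let $M$ be an $A$-module that is small over $B$, and form the exact sequence
\[
0 \to M' \to M \ot_B A \to M \to 0.
\]
By Lemma~\ref{l:small}(2), $M'$ is again small over $B$.
Since $A$ is free over $B$,
\[
\Tor_*^A(M \ot_B A, A^\vee) \cong \Tor_*^B(M, A^\vee),
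\]
and the right side vanishes by \eqref{e:restriction}, Lemma~\ref{l:small}(1) and Proposition~\ref{p:vanishing}.
Therefore $\Tor_0^A(M, A^\vee) = 0$, and
\[
\Tor_d^A(M, A^\vee) \cong \Tor_{d-1}^A(M', A^\vee) \quad \text{for } d \geq 1.
\]
By induction on $d$, all of these groups vanish for every such $M$.
The case $M = \k$ contradicts the finite depth of $L$.
\end{proof}

\section{Free Lie subalgebras}

In this section we exclude polynomial identities, and deduce the existence of free Lie algebras in the completion.
A \textit{polynomial identity} of $\g$ is a nonzero element of a free Lie algebra that vanishes under every substitution of elements of $\g$.
By linearization, if there is one then there is a multilinear one.

\begin{theorem}\label{t:identities}
If $L$ is an infinite dimensional graded Lie algebra of finite depth, then $L_\ev$ satisfies no polynomial identity.
\end{theorem}

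Throughout the section, $L$ is infinite dimensional and has finite depth.

\subsection{Germs of operations}

Let $Y$ be a finite set of variables, each with an assigned parity.
Call $Y$ \textit{even} or \textit{odd} according to the sum of these parities.
A \textit{substitution} assigns to each variable a homogeneous element of $L$ of the prescribed parity.
Two multilinear functions of the variables have the same \textit{germ} if, for some $n$, they agree on all substitutions in $L_{\geq n}$.
Let $\cL(Y)$ be the space of germs of the functions defined by multilinear Lie polynomials in $Y$.

Let $e_q$ be the sum of $\dim \cL(Y)$ over all assignments of parities to $Y = \{1, \dots, q\}$ that make $Y$ even.
Define $o_q$ in the same way, using the assignments that make $Y$ odd.
Put
\[
E(z) = \sum_{q \geq 1} e_q \frac{z^q}{q!}, \qquad
G(z) = \sum_{q \geq 1} (e_q + o_q) \frac{z^q}{q!}.
\]

\begin{lemma}\label{l:odd}
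We have $G \preceq E + E'$ and $E \neq 0$.
\end{lemma}

\begin{proof}
Let $Y$ be odd and let $w$ be a new odd variable.
We show that the map $\cL(Y) \to \cL(Y \sqcup \{w\})$ given by $\ell \mapsto [\ell, w]$ is injective.
Suppose that $[\ell, w]$ vanishes on $L_{\geq n}$.
Then the values of $\ell$ on $L_{\geq n}$ commute with every odd element of $L_{\geq n}$.
By Lemma~\ref{l:depth}(1) and (4), these values lie in a finite dimensional space.
For degree reasons, $\ell$ then vanishes on $L_{\geq n'}$ for large $n'$.
Thus $o_q \leq e_{q+1}$, which is the first assertion.
The second follows because $e_1 + o_1 \geq 1$.
\end{proof}

\begin{lemma}\label{l:entire}
If $\g$ satisfies a polynomial identity, then $G$ is entire.
\end{lemma}

\begin{proof}
Expand a multilinear identity in the free associative algebra and relabel its variables.
We obtain a relation
\begin{equation}\label{e:identity}
x_1 \dotsm x_m = \sum_{\tau \neq 1} c_\tau\, x_{\tau(1)} \dotsm x_{\tau(m)},
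\end{equation}
valid in $A$ for all $x_1, \dots, x_m \in \g$.

Consider the words in which each letter of $\{1, \dots, q\}$ occurs exactly once, ordered lexicographically.
Once parities are assigned, each word defines a multilinear function with values in $A$.
Call a word \textit{$k$-decomposable} if it has a factor $u_1 \dotsm u_k$ in which each $u_i$ is nonempty and begins with its largest letter, and these first letters decrease.

We claim that the function of a $2m$-decomposable word is a combination of the functions of smaller words.
Among the $2m+1$ positions that bound the $u_i$, at least $m+1$ are preceded by subwords of the same parity.
Merging consecutive factors, we may write the word as $w = w' u_1 \dotsm u_m w''$, where the $u_i$ are as above and are all even.
The left normed bracket $[u_i]$ takes values in $\g$, and it equals $u_i$ plus a combination of smaller words.
So $w$ equals $w'[u_1] \dotsm [u_m] w''$ up to smaller words.
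By \eqref{e:identity}, the latter function is a combination of the functions $w'[u_{\tau(1)}] \dotsm [u_{\tau(m)}] w''$ with $\tau \neq 1$.
These involve only words smaller than $w$, which proves the claim.

Let $a_k(q)$ be the number of words that are not $k$-decomposable, and put $f_k(z) = \sum_{q \geq 0} a_k(q) z^q / q!$.
The claim gives $\dim \cL(Y) \leq a_{2m}(q)$ for each of the $2^q$ assignments of parities, so $G(z) \preceq f_{2m}(2z)$.

We have $f_1 = 1$.
For $k \geq 2$, split a word that is not $k$-decomposable at its largest letter.
The part to the left is not $k$-decomposable.
The part to the right is not $(k-1)$-decomposable, since otherwise the largest letter would begin one more factor.
Hence $f_k' \preceq f_k f_{k-1}$, and so
\[
f_k(z) \preceq \exp \int_0^z f_{k-1}.
\]
By induction, every $f_k$ is entire.
\end{proof}

\subsection{Products of even operations}

For each even set $Y$, identify $\cL(Y)$ with a space of Lie polynomials representing its germs.
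For a nonempty set of variables $Y$, let
\[
\cU(Y) = \bigoplus_{\{Y_1, \dots, Y_r\}} \cL(Y_1) \ot \dotsb \ot \cL(Y_r),
\]
where the sum runs over the partitions of $Y$ into even blocks, and the blocks of each partition are listed in some fixed order.
Given $\phi \in \cU(Y)$ and a substitution $x$, we evaluate the factors and multiply them to obtain a homogeneous element $\phi(x) \in B$.
It has positive degree, and it lies in $B_{(n)}$ if $x$ is a substitution in $L_{\geq n}$.

\begin{lemma}\label{l:independence}
If $0 \neq \phi \in \cU(Y)$, then for every $n$ there is a substitution $x$ in $L_{\geq n}$ with $\phi(x) \neq 0$.
\end{lemma}

\begin{proof}
Let $\psi$ be a nonzero component of $\phi$ whose partition $\{Y_1, \dots, Y_r\}$ has as many blocks as possible.
For any $n'$, consider the functionals $\ell \mapsto \lambda(\ell(x))$ on $\cL(Y_k)$, where $x$ is a substitution in $L_{\geq n'}$ and $\lambda$ is a linear form on $\g$.
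By the definition of germs, they span the dual of $\cL(Y_k)$.
We can therefore contract $\psi$ with such functionals, one block at a time, keeping the result nonzero.

This gives a substitution $x$ in $L_{\geq n}$ at which the value of $\psi$ in $\g^{\ot r}$ is nonzero.
Moreover, writing $d_k$ for the total degree of the variables in $Y_k$, we can arrange that each variable in $Y_k$ has degree greater than $d_1 + \dots + d_{k-1}$.

No other partition has blocks of total degrees $d_1, \dots, d_r$.
Indeed, the variables of $Y_r$ would all have to lie in the block of degree $d_r$, which would then equal $Y_r$, and we can continue downwards.
Now $\phi(x)$ has word length at most $r$.
The component of its image in $\Sym^r(\g)$ that lies in the summand $\g_{d_1} \ot \dotsb \ot \g_{d_r}$ is the value of $\psi$, which is nonzero.
\end{proof}

The algebra $B$ acts on each tensor power $L^{\ot j}$ by the adjoint action.

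\begin{proposition}\label{p:annihilator}
Suppose that $\g$ satisfies a polynomial identity, and let $d \geq 0$.
Then there is an $n_0$ such that, for every $n \geq n_0$, some element of $S_n$ annihilates $(L_{\geq n_0})^{\ot j}$ for all $0 \leq j \leq d$.
\end{proposition}

\begin{proof}
For $\phi \in \cU(Y)$ and $1 \leq j \leq d$, consider the germs of the functions
\begin{equation}\label{e:action}
(y_1, \dots, y_j, x) \mapsto (y_1 \ot \dotsb \ot y_j) \cdot \phi(x),
\end{equation}
one for each assignment of parities to $y_1, \dots, y_j$.
By the Leibniz rule, such a germ lies in the image of
\[
\bigoplus_{Y = Y_1 \sqcup \dots \sqcup Y_j} \cL(\{y_1\} \sqcup Y_1) \ot \dotsb \ot \cL(\{y_j\} \sqcup Y_j),
\]
where the $Y_i$ may be empty.
Summed over all parities, the dimensions of these spaces have exponential generating function $G'(z)^j$.
The dimensions of the spaces $\cU(Y)$ have exponential generating function $\exp E(z) - 1$.
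So if no nonzero $\phi$ had all of the germs \eqref{e:action} equal to zero, we would have
\begin{equation}\label{e:inequality}
\exp E \preceq 1 + \sum_{j=1}^d (G')^j.
\end{equation}

By Lemmas~\ref{l:odd} and~\ref{l:entire}, $E$ is a nonconstant entire function with non-negative coefficients.
The integrals of $E'/E^2$ and $E''/(E')^2$ over $[1, \infty)$ are finite.
Hence there are arbitrarily large $z$ at which $E' \leq E^2$ and $E'' \leq (E')^2$.
At these points Lemma~\ref{l:odd} gives
\[
G' \leq E' + E'' \leq E^2 + E^4.
\]
Since $E(z) \to \infty$, this contradicts \eqref{e:inequality}.

There is therefore a nonzero $\phi$, and an $n_0$, such that all the functions \eqref{e:action} vanish on $L_{\geq n_0}$.
For $n \geq n_0$, Lemma~\ref{l:independence} provides a value $\phi(x) \in S_n$.
It annihilates $(L_{\geq n_0})^{\ot j}$ for $1 \leq j \leq d$ by construction, and for $j = 0$ because it has positive degree.
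\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:identities}]
Suppose that $\g$ satisfies an identity.
Choose $d$ with $\Tor_d^A(\k, A^\vee) \neq 0$, and let $n_0$ be as in Proposition~\ref{p:annihilator}.
For $i = 0, \dots, d$, choose successively an element $s_i \in S_{n_i}$ as in that proposition and an integer $n_{i+1} > |s_i|$.

Let $N \geq n_{d+1}$ and $I = L_{\geq N}$.
Let $P$ be a free resolution of $\k$ over $A$, and put $C = P \ot_A \bar A_N$.
Then $H_b(C) = \Tor_b^{UI}(\k, \k)$, with the module structure induced by the adjoint action.
This group is computed by the Cartan--Chevalley--Eilenberg complex of $I$, whose $b$th term is $\Tor_b^{\gr UI}(\k, \k) \subseteq I^{\ot b}$.
So, as a $B$-module, $H_b(C)$ is a subquotient of $I^{\ot b}$.

For $b \leq d$, it follows that $H_b(C)$ is annihilated by $s_0, \dots, s_d$.
By \eqref{e:range} and Lemma~\ref{l:codimension}, the terms $E^2_{a,b}$ of \eqref{e:ss} vanish for $a, b \leq d$.
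Thus $\Tor_d^A(\k, \bar A_N^\vee) = 0$ for all large $N$.
Passing to the colimit gives $\Tor_d^A(\k, A^\vee) = 0$, a contradiction.
\end{proof}

\subsection{The completion}

Let $\widehat\g = \prod_i \g_i$, with the topology defined by the ideals $\widehat\g_{\geq n}$.
It is a topological Lie algebra and a complete metric space.

\begin{theorem}\label{t:completion}
If $L$ is an infinite dimensional graded Lie algebra of finite depth, then the pairs of elements of $\widehat\g$ that freely generate a free Lie algebra form a dense $G_\delta$ subset of $\widehat\g \times \widehat\g$.
\end{theorem}

\begin{proof}
We first show that a nonzero Lie polynomial $w(x,y)$ cannot vanish on a set of the form $(x_0, y_0) + \widehat\g_{\geq n} \times \widehat\g_{\geq n}$.
Suppose it does, and choose a nonzero component of $w$ of bidegree $(a,b)$ with $a+b$ maximal.
Take $a$ finite differences in $x$ and $b$ finite differences in $y$.
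This kills all other components, and turns the chosen one into its full linearization.
The linearization is nonzero, as one sees in the free associative algebra, so it is an identity of $\g_{\geq n}$.
This contradicts Theorem~\ref{t:identities} for the ideal $L_{\geq n}$.

Now let $W$ be a finite dimensional space of Lie polynomials, and let $K(x,y) \subseteq W$ be the kernel of evaluation at $(x,y)$.
It equals the kernel of evaluation modulo $\widehat\g_{\geq n}$ for some $n$.
Hence $K(x', y') \subseteq K(x,y)$ for all $(x', y')$ near $(x,y)$.
If $K(x,y) \neq 0$, the first paragraph gives pairs arbitrarily close to $(x,y)$ for which this inclusion is strict.
So the set on which $K = 0$ is open and dense.
Apply Baire's theorem, with $W$ running over the spaces of polynomials of bounded length.
\end{proof}

\begin{remark*}
By Lemma~\ref{l:depth}(1), Theorems~\ref{t:associative}, \ref{t:identities} and~\ref{t:completion} apply to every infinite dimensional ideal of $L$.
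In particular, an ideal that satisfies an identity is finite dimensional.
For solvable ideals this is part of the radical theorem of \cite{FHJLT88}.
\end{remark*}

\subsection{Loop spaces and local rings}

We now return to the three situations of \S\ref{ss:examples}.

\begin{corollary}\label{c:main}
Let $A = UL$ be $H_*(\Omega X; \Q)$, $H_*(\Omega X; \F_p)$ or $\Ext_R(\k, \k)$, under the hypotheses of \S\ref{ss:examples}.
Exactly one of the following holds.
\begin{enumerate}
\item $L$ is finite dimensional and nilpotent, and $A$ is Noetherian.
\item $A$ contains a free associative algebra on two homogeneous generators, $L_\ev$ satisfies no polynomial identity, and a generic pair of elements of its completion generates a free Lie algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
In each situation $L$ has finite depth.
If $L$ is finite dimensional, it is nilpotent for degree reasons, and $A$ is Noetherian because $\gr A$ is.
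Otherwise Theorems~\ref{t:associative}, \ref{t:identities} and~\ref{t:completion} apply.
\end{proof}

\begin{corollary}\label{c:laws}
Let $X$ be a hyperbolic simply connected space of finite type and finite category.
For every nontrivial element $w$ of the free group on $r$ letters, the word map $(\Omega X)^r \to \Omega X$ is not null-homotopic.
\end{corollary}

\begin{proof}
The map $A^{\ot r} \to A$ induced on rational homology is assembled from the product, coproduct and antipode of $A = UL_X$.
For $x_1, \dots, x_r \in \g$, the series $e^{t x_i} \in A[[t]]$ are group-like, so this map sends $e^{tx_1} \ot \dotsb \ot e^{tx_r}$ to $w(e^{tx_1}, \dots, e^{tx_r})$.
By the Magnus expansion, the latter has the form
\[
1 + t^c\, \ell(x_1, \dots, x_r) + O(t^{c+1}),
\]
where $c \geq 1$ and $\ell$ is a nonzero Lie polynomial depending only on $w$.
If the word map were null-homotopic, this series would equal $1$, and $\ell$ would be an identity of $\g$.
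This contradicts Theorem~\ref{t:identities}.
\end{proof}

Corollaries~\ref{c:main} and~\ref{c:laws} contain the three theorems stated in the introduction.

\end{document}
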